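# Electron–Vibron Interactions in Charged Buckminsterfullerene: Pair Energies at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the vibronic pair energies $U_n$ of C$_{60}^{n-}$, $n=1,\dots,5$. The $t_{1u}$ shell is coupled linearly to any number of $H_g$ modes, with arbitrary frequencies and coupling constants. The pair energy is always negative for odd $n$ and positive for even $n$, and its magnitude lies between two absolute multiples of the static Jahn–Teller energy. The alternation found at second order by Manini, Tosatti and Auerbach is therefore an exact property of the model, uniformly in its parameters. For $n=1,5$ the second order value is the optimal upper bound on the binding. With the eight modes and the couplings used by those authors, the binding at half filling is shown to be at least 53 meV.

## 1. Introduction

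Auerbach, Manini and Tosatti [1] found that a single $H_g$ vibration binds the electrons of a fullerene anion into pairs. In Ref. [2] they included all eight $H_g$ modes, to second order in the couplings $g_k$. The quantities of interest are the pair energies and the static Jahn–Teller (JT) energy of one electron,

$$U_n=E_{n+1}+E_{n-1}-2E_n,\qquad \mathcal E=\tfrac12\sum_k g_k^2\omega_k , \tag{1}$$

where $E_n$ is the ground state energy and $\hbar=1$. Their result is $U_1=U_3=U_5=-5\mathcal E$ and $U_2=U_4=10\mathcal E$. This pattern favors superconductivity in K$_3$C$_{60}$ and an insulating state in K$_4$C$_{60}$.

The real molecule lies at intermediate coupling, where the modes do not contribute additively. Later studies used diagonalization in truncated bases [3,4], an effective single mode [5,6], strong coupling expansions [6,7] and projected coherent states [8]. The most complete calculation known to us is that of Liu, Iwahara and Chibotaru [4], with eight modes, Hund exchange and up to seven vibrons. A recent single mode study is Ref. [9]. Truncated and variational calculations bound each $E_n$ from above, so they do not bound the differences (1). They also refer to particular sets of modes, whose couplings have been revised several times.

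The closest exact results rest on Lieb's spin reflection positivity [10]. Freericks and Lieb [11] used it to show that electron–phonon systems with even $n$ have a singlet ground state. Tian and Tang [12] used it to prove an even–odd effect, with a lower bound, in a pairing model of small grains. The inequality $U_n\le0$ for odd $n$ follows from these ideas. They leave open whether the binding can become arbitrarily small compared with $\mathcal E$, for example when the coupling is spread over many modes of very different frequencies.

In this paper we show that it cannot. For every finite set of $H_g$ modes, all positive frequencies and all couplings,

$$
\begin{aligned}
\tfrac29\,\mathcal E&\le -U_1=-U_5\le 5\,\mathcal E,\\
\tfrac{19}{9}\,\mathcal E&\le U_2=U_4\le\tfrac{95}{8}\,\mathcal E,\\
c\,\mathcal E&\le -U_3\le\tfrac{35}{4}\,\mathcal E,
\end{aligned}\tag{2}
$$

where $c>0$ is an absolute constant. The constant 5 is optimal. The proof gives a very small $c$, which we do not evaluate, so a separate explicit bound is derived for the modes of C$_{60}$.

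Section 2 defines the model. Section 3 collects properties of the multi-mode ground state. Section 4 derives the explicit constants in (2), and Section 5 proves the lower bound at half filling. Section 6 treats the parameters of Ref. [2]. A summary follows.

## 2. The Hamiltonian

As in Ref. [2], we keep the $t_{1u}$ orbitals, harmonic vibrons and linear coupling, and omit Coulomb interactions. Let $V_1,\dots,V_5$ be real, symmetric, traceless $3\times3$ matrices with ${\rm tr}\,V_aV_b=\frac32\delta_{ab}$. Without the zero-point constant, the Hamiltonian is

$$H=H^0+H^{e-v}=\sum_{ka}\omega_k b^\dagger_{ka}b_{ka}+\sum_{ka}\lambda_kQ_a\,(b_{ka}+b^\dagger_{ka}), \tag{3}$$

where $Q_a=\sum_{ijs}c^\dagger_{is}(V_a)_{ij}c_{js}$ and $\lambda_k=g_k\omega_k/\sqrt2$. We write $\varepsilon_k=\lambda_k^2/\omega_k$, so that $\mathcal E=\sum_k\varepsilon_k$, and assume $\mathcal E>0$.

The $A_g$ modes couple only to $n$ and separate exactly. If they lower the one-electron energy by $\mathcal E_A$, they add $-n^2\mathcal E_A$ to $E_n$ and $-2\mathcal E_A$ to every $U_n$. (The coefficient $-6$ given for $n=3$ in Ref. [2] should thus be $-9$.) All our energies refer to the $H_g$ modes alone.

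Completeness of the $V_a$ reads

$$\sum_a (V_a)_{ij}(V_a)_{lm}=\tfrac34(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})-\tfrac12\delta_{ij}\delta_{lm}. \tag{4}$$

Hence $\sum_aV_a^2=\frac52$, and $\sum_a(u\cdot V_au)^2=1$ for a real unit vector $u$. The operator $C=\sum_aQ_a^2$ equals $10,\frac{11}2,\frac52$ on the terms $^1S,{}^1D,{}^3P$ of $n=2$. It equals $\frac{15}2,\frac92,0$ on the terms $^2P,{}^2D,{}^4S$ of $n=3$. We call its largest value $C_n$.

For a unit five-vector $\hat q$, the matrix $\hat q\cdot V$ has eigenvalues $\cos(\theta+2\pi j/3)$, $j=0,1,2$, for some $\theta$. This determines $S_n=\max_{\hat q}\|\hat q\cdot Q\|^2$. For $n=1,2,3$,

$$S_n=1,\ 4,\ 3,\qquad C_n=\tfrac52,\ 10,\ \tfrac{15}2 . \tag{5}$$

We represent states as functions of the coordinates $q_{ka}=b_{ka}+b_{ka}^\dagger$, with the standard Gaussian measure. Then $b_{ka}=\partial_{ka}$, and

$$\langle f,H^0f\rangle=\int|df|^2,\qquad |df|^2\equiv\sum_{ka}\omega_k|\partial_{ka}f|^2 .$$

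Put $X(q)=\sum_{ka}\lambda_kq_{ka}V_a$. Every spin multiplet has a member with $S_z=0$ or $\pm\frac12$. Two electrons of equal spin are equivalent to one hole, which feels $-X$. The three problems to be compared are therefore

$$
\begin{aligned}
H_1\psi&=H^0\psi+X\psi,\\
H_2\Phi&=H^0\Phi+X\Phi+\Phi X,\\
H_3\Psi&=H^0\Psi+X\Psi-\Psi X .
\end{aligned}\tag{6}
$$

Here $\psi(q)$ is a three-vector, and $\Phi(q),\Psi(q)$ are $3\times3$ matrices with the Hilbert–Schmidt norm $|\cdot|$. The spectra are discrete, and ground states can be chosen real.

Replacing $n$ by $6-n$ amounts to $q\to-q$, and $E_0=E_6=0$. In terms of the energy gains $G_n=-E_n$,

$$-U_1=G_2-2G_1,\qquad U_2=2G_2-G_1-G_3,\qquad -U_3=2(G_2-G_3), \tag{7}$$

with $U_5=U_1$ and $U_4=U_2$.

## 3. The Multi-Mode Ground State (Arbitrary Coupling)

The estimates of this section follow from two standard tools, the pull-through formula [13] and the Hellmann–Feynman theorem.

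Let $\Psi$ be a normalized ground state for any $n$. Commuting $b_{ka}$ with $H$ gives

$$b_{ka}\Psi=-\lambda_k\,(H-E_n+\omega_k)^{-1}Q_a\Psi . \tag{8}$$

Let $\nu$ be the sum over $a$ of the spectral measures of $H-E_n$ in the vectors $Q_a\Psi$. It is a positive measure on $x\ge0$, of mass $\langle C\rangle\le C_n$. Define

$$F(x)=\sum_k\frac{\varepsilon_k\omega_k}{\omega_k+x}\le\mathcal E .$$

Equation (8) yields

$$A\equiv\langle H^0\rangle=\int\sum_k\frac{\varepsilon_k\omega_k^2}{(\omega_k+x)^2}\,d\nu,\qquad B\equiv-\tfrac12\langle H^{e-v}\rangle=\int F\,d\nu ,$$

and so

$$A\le B\le C_n\mathcal E,\qquad G_n=2B-A\ge B. \tag{9}$$

Now take two sets of modes, with functions $F$ and $\tilde F$. Include both in one Hamiltonian, with their couplings multiplied by $\sqrt{1-t}$ and $\sqrt t$ respectively. The gain is a convex function of the couplings, so it is continuous on $0\le t\le1$ and locally Lipschitz inside that interval. Wherever it is differentiable, the Hellmann–Feynman formula holds for any ground state. With (8) it gives $dG_n/dt=\int(\tilde F-F)\,d\nu_t$. Thus, for $\delta\ge0$,

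$$\tilde F(x)\le F(x)+\delta\ \text{ for all }x\ge0\quad\Longrightarrow\quad G_n[\tilde F]\le G_n[F]+C_n\delta . \tag{10}$$

In the same way $s\,dG_n[sF]/ds=B\le G_n[sF]$, so

$$G_n[sF]/s\ \text{ is nonincreasing in } s>0. \tag{11}$$

A single mode with static energy $\mathcal E$ has $F_\omega(x)=\mathcal E\omega/(\omega+x)$. This is increasing and concave in $\omega$, and convex in $1/\omega$. Jensen's inequality and (10) give

$$G_n[F_{\omega_-}]\le G_n\le G_n[F_{\omega_+}],\qquad \omega_-=\frac{\mathcal E}{\sum_k\varepsilon_k/\omega_k},\quad \omega_+=\frac{\sum_k\varepsilon_k\omega_k}{\mathcal E}. \tag{12}$$

The left inequality is the known variational property of O'Brien's effective mode [5,8].

A static displacement of the oscillators gives $G_n\ge S_n\mathcal E$. Comparison with $F=0$ in (10) gives $G_n\le C_n\mathcal E$. For one mode, the inequality $b^\dagger b\ge q^2/4-\frac12$ gives $H\ge-S_n\mathcal E-\frac52\omega$. Together with (12), these show that

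$$S_n\mathcal E\le G_n\le\min\left\{C_n\mathcal E,\ S_n\mathcal E+\tfrac52\omega_+\right\}. \tag{13}$$

Finally, for the mode $\omega_-$, take a zero-vibron state with $C=C_n$ and its image under $H^{e-v}$. Diagonalizing in this plane gives $G_n(G_n+\omega_-)\ge C_n\mathcal E\omega_-$. Hence $G_n/\mathcal E\to C_n$ as $\mathcal E/\omega_-\to0$, which is the result of Ref. [2].

## 4. Pair energies and effective Hubbard $U$'s

The windows (13) are too wide to fix the signs in (7). We therefore build trial states for one charge from the exact ground state of another.

**Upper bounds.** Since $H_2$ commutes with transposition, it has a ground state with $\Phi^T=\pm\Phi$. For such a state $\langle\Phi,\Phi X\rangle=\langle\Phi,X\Phi\rangle$. Its columns serve as trial states for the one-electron Hamiltonian $H^0+2X$. With (11),

$$G_2[F]\le G_1[4F]\le4G_1[F]. \tag{14}$$

Next let $(J_j)_{lm}=\epsilon_{jlm}$. These matrices obey $\sum_jJ_jJ_j^T=2$ and $\sum_jJ_jXJ_j^T=-X$. For a normalized $\Phi=\pm\Phi^T$, the three states $\Psi_j=\Phi J_j/\sqrt2$ have total squared norm one, and

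$$\sum_j\langle\Psi_j,H_3\Psi_j\rangle=\langle\Phi,H^0\Phi\rangle+\tfrac32\langle\Phi,X\Phi\rangle .$$

The right side is the two-electron energy with all couplings reduced by the factor $\frac34$. Therefore

$$G_3[F]\ge G_2[\tfrac9{16}F]\ge\tfrac9{16}G_2[F]. \tag{15}$$

Inserting (14) and (15) into (7) gives

$$-U_1\le\tfrac12G_2,\qquad U_2\le\tfrac{19}{16}G_2,\qquad -U_3\le\tfrac78G_2 .$$

As $G_2\le10\mathcal E$, the upper bounds in (2) follow. The first is attained in the weak coupling limit.

**Binding for $n=1,5$.** Write a real one-electron ground state as $\psi=ru$, with $r=|\psi|$ and $|u|=1$. Its vibron energy splits as

$$A=A_\parallel+A_\perp,\qquad A_\parallel=\int|dr|^2,\quad A_\perp=\int r^2|du|^2 .$$

We also have $B=-\sum_{ka}\lambda_k\langle V_a\psi,\partial_{ka}\psi\rangle$. By (4), the components of the vectors $V_a\psi$ parallel and perpendicular to $u$ have total squared lengths $r^2$ and $\frac32r^2$. The Schwarz inequality gives

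$$B\le\sqrt{\mathcal EA_\parallel}+\sqrt{\tfrac32\mathcal EA_\perp}. \tag{16}$$

For two electrons we use the normalized trial state

$$\Phi=\frac{r\,(1+9\,uu^T)}{\sqrt{102}} .$$

It puts the pair mainly in the orbital $u$, with a small amplitude in the other two. It is a Lipschitz function of $\psi$, so the zeros of $\psi$ cause no difficulty. Since $|d(uu^T)|^2=2|du|^2$, its vibron energy is $A_\parallel+\frac{27}{17}A_\perp$. Since $X$ is traceless, its coupling energy is $\frac{33}{17}\langle\psi,X\psi\rangle=-\frac{66}{17}B$. Hence

$$G_2\ge\tfrac{66}{17}B-A_\parallel-\tfrac{27}{17}A_\perp . \tag{17}$$

Add $\frac45$ of (17) to $\frac15$ of the static bound $G_2\ge4\mathcal E$, and subtract $2G_1=4B-2A$. The result is

$$-U_1\ge\tfrac45\mathcal E-\tfrac{76}{85}B+\tfrac65A_\parallel+\tfrac{62}{85}A_\perp .$$

Inserting (16) and completing the two squares, we obtain

$$-U_1\ge\left[\frac45-\left(\frac{38}{85}\right)^2\left(\frac56+\frac{255}{124}\right)\right]\mathcal E=\left[\frac45-\frac{15523}{26877}\right]\mathcal E>\frac29\,\mathcal E . \tag{18}$$

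**Repulsion for $n=2,4$.** By (7), $U_2=\frac12(G_2-U_1-U_3)$. The next section shows that $U_3<0$. With $G_2\ge4\mathcal E$ and (18), this gives $U_2\ge\frac{19}9\mathcal E$.

The same estimates control the spin splittings. The $n=2$ triplet is a one-hole problem with gain $G_1$. It lies above the singlet by $G_2-G_1=\frac12(G_2-U_1)$, which is between $\frac{19}9\mathcal E$ and $\frac{15}2\mathcal E$. The $n=3$ quartet is uncoupled, and lies above the doublet by $G_3$, which is between $3\mathcal E$ and $\frac{15}2\mathcal E$.

## 5. Pair binding at half filling

It remains to prove $-U_3\ge c\,\mathcal E$. In C$_{60}^{3-}$ an electron and a hole move in opposite fields $\pm X$. We bound the binding energy from below by a mean square difference of their propagators, and then show that this difference cannot be small. In this section $\mathcal E=1$, and a constant is called absolute if it does not depend on the set of modes.

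Call a mode fast if $\omega_k\ge\frac1{20}$, and let $\mathcal E_f$ be the sum of the fast $\varepsilon_k$. If $\mathcal E_f\le\frac1{20}$, then $F\le F_{1/20}+\frac1{20}$. Equations (10) and (13) give

$$G_3\le3+\tfrac52\cdot\tfrac1{20}+\tfrac{15}2\cdot\tfrac1{20}=\tfrac72 .$$

Since $G_2\ge4$, we have $-U_3\ge1$ in that case. From now on we assume $\mathcal E_f>\frac1{20}$.

**Reflection inequality with a remainder.** Fix a time $\tau\le1$, to be chosen later. Let $q(t)$ be the stationary Ornstein–Uhlenbeck process generated by $H^0$. Its components are independent, with covariances $e^{-\omega_k|t-s|}$. For a path $Y(t)$ of symmetric matrices, let $W[Y]$ be the final value of the solution of $\dot W=-YW$, $W(0)=1$. Set $W_\pm=W[\pm X(q(\cdot))]$ on $[0,\tau]$. The Feynman–Kac formula [14] for (6) is

$$\langle\Psi,e^{-\tau H_3}\Psi\rangle=\mathbb E\ {\rm tr}\left[\Psi(q(\tau))^T\,W_+\Psi(q(0))\,W_-^T\right].$$

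For $n=2$ both propagators are $W_+$, and for $n=4$ both are $W_-$.

Let $\Psi$ be a real normalized ground state of $H_3$, and put $r=|\Psi|$. Choose a measurable singular value decomposition $\Psi=O_1\sigma O_2^T$, and set $\alpha=O_1\sigma^{1/2}$ and $\beta=O_2\sigma^{1/2}$. Then $\Psi=\alpha\beta^T$. Following Lieb [10], we regard $\alpha\alpha^T$ and $\beta\beta^T$ as states for $n=2$ and $n=4$. Both are normalized.

Evaluate unprimed quantities at $q(0)$ and primed ones at $q(\tau)$, and define

$$K_+=\alpha'^TW_+\alpha,\qquad K_-=\beta'^TW_-\beta .$$

The Feynman–Kac formula gives $\mathbb E\,{\rm tr}\,K_+K_-^T=e^{\tau G_3}$ and $\mathbb E|K_\pm|^2\le e^{\tau G_2}$. Let $f$ be the entry of $K_+-K_-$ belonging to the largest singular values $\sigma_1'$ and $\sigma_1$. Then

$$2\left(e^{\tau G_2}-e^{\tau G_3}\right)\ge\mathbb E|K_+-K_-|^2\ge\mathbb Ef^2 . \tag{19}$$

This entry has the form

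$$f={\rm tr}\,a^TW_+-{\rm tr}\,b^TW_-,\qquad |a|^2=|b|^2=\sigma_1\sigma_1'\ge\tfrac13rr' , \tag{20}$$

where the matrices $a$ and $b$ depend only on the endpoints $q(0)$ and $q(\tau)$.

**Distortions that distinguish the electron from the hole.** Consider smooth paths $h(t)=\sum_ah_a(t)V_a$ on $[0,1]$ that vanish at both ends. Traceless symmetric matrices and their commutators span the Lie algebra of the connected group $SL(3,\mathbb R)$. Every element $g$ of this group is thus a finite product of exponentials of such matrices. Applying successive pulses, we can write $g=W[h]$, and then $W[-h]=(g^T)^{-1}$.

Suppose that ${\rm tr}\,a^Tg={\rm tr}\,b^T(g^T)^{-1}$ for all $g$. Take $g=O\,{\rm diag}(s^2,s^{-1},s^{-1})\,\tilde O$, with arbitrary rotations $O$ and $\tilde O$. The limit $s\to\infty$ forces $a=0$, and the limit $s\to0$ forces $b=0$.

The pairs $(a,b)$ form a space of dimension 18. We can therefore fix 18 paths $h_j$ and an absolute $c_0>0$ such that, for all $a$ and $b$,

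$$\max_j\left|{\rm tr}\,a^TW[h_j]-{\rm tr}\,b^TW[-h_j]\right|\ge c_0(|a|+|b|). \tag{21}$$

The rescaled paths $h_j^\tau(t)=h_j(t/\tau)/\tau$ have the same propagators on $[0,\tau]$. For $Y=\sum_aY_aV_a$ we write $\|Y\|=(\sum_aY_a^2)^{1/2}$, which dominates the operator norm. Put $\ell=\max_j\int_0^1\|h_j\|\,dt$.

**Fluctuations between fixed endpoints.** Decompose $q(t)=m(t)+\xi(t)$, where

$$m_{ka}(t)=s_k(t)\,q_{ka}(0)+s_k(\tau-t)\,q_{ka}(\tau),\qquad s_k(t)=\frac{\sinh\omega_k(\tau-t)}{\sinh\omega_k\tau}\le e^{-\omega_kt}.$$

The bridge $\xi$ is a centered Gaussian process, independent of the endpoints. For $s\le t$ its covariance is $2\sinh\omega_ks\,\sinh\omega_k(\tau-t)/\sinh\omega_k\tau$, which lies between $0$ and $e^{-\omega_k(t-s)}$.

Let $\zeta$ be a smooth path vanishing at both ends. By the Cameron–Martin theorem [15], the law of $\xi+\zeta$ has a density with respect to that of $\xi$, and the mean square of this density is $e^{I(\zeta)}$, where

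$$I(\zeta)=\sum_{ka}\int_0^\tau\frac{\dot\zeta_{ka}^2+\omega_k^2\zeta_{ka}^2}{2\omega_k}\,dt .$$

At fixed endpoints the Schwarz inequality then gives

$$\mathbb E_\xi f^2\ge e^{-I(\zeta)}\left|\mathbb E_\xi f(\xi+\zeta)\right|^2 . \tag{22}$$

We choose $\zeta_{ka}=\lambda_k(h_j^\tau)_a/(\omega_k\mathcal E_f)$ for the fast modes, and zero for the others. This shifts $X$ by exactly $h_j^\tau$. Since $\mathcal E_f>\frac1{20}$ and the fast frequencies are at least $\frac1{20}$,

$$I(\zeta)\le\Lambda(\tau)\equiv10\max_j\int_0^\tau\left(\|h_j^\tau\|^2+400\|\dot h_j^\tau\|^2\right)dt . \tag{23}$$

The right side does not depend on the modes.

To estimate the shifted mean in (22), put $\mu=\int_0^\tau\|X(m(t))\|\,dt$. Expand $W[\pm(h_j^\tau+X(m)+X(\xi))]$ in its time ordered series, and average over $\xi$ by Wick's theorem. The terms containing only $h_j^\tau$ sum to $W[\pm h_j]$.

In the other terms, replace each matrix by its norm. A contraction then contributes at most $5\sum_k\lambda_k^2e^{-\omega_k(t-s)}$, whose integral over $0\le s<t\le\tau$ is at most $5\tau$. The resulting scalar series is an exponential, and so

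$$\left\|\mathbb E_\xi W[\pm(h_j^\tau+X)]-W[\pm h_j]\right\|_{\rm op}\le e^{\ell}\left(e^{\mu+5\tau}-1\right). \tag{24}$$

Fix an absolute $\mu_0>0$ with $\sqrt3\,e^\ell(e^{2\mu_0}-1)\le c_0/2$, and require $5\tau\le\mu_0$. If $\mu\le\mu_0$, then (21) and (24) show that $|\mathbb E_\xi f(\xi+\zeta)|\ge c_0|a|$ for some $j$. Using (20), (22) and (23), and averaging over the endpoints, we find

$$\mathbb Ef^2\ge\tfrac13c_0^2\,e^{-\Lambda(\tau)}\;\mathbb E\left[rr'\,\mathbf 1_{\mu\le\mu_0}\right]. \tag{25}$$

**The weight of the endpoints.** By (9), $\langle r,H^0r\rangle\le A\le\frac{15}2$. Jensen's inequality gives

$$\mathbb E[rr']=\langle r,e^{-\tau H^0}r\rangle\ge e^{-15\tau/2}.$$

To control $\mu$, let $D_a=\sum_k\lambda_ks_k(t)\,b_{ka}$. The Schwarz inequality gives $\sum_a\|D_a\Psi\|^2\le A$. Moreover $[D_a,D_a^\dagger]\le\sum_k\varepsilon_k\omega_ke^{-2\omega_kt}\le1/(5t)$. Hence

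$$\sum_a\|(D_a+D_a^\dagger)\Psi\|^2\le\sum_a\left(4\|D_a\Psi\|^2+2[D_a,D_a^\dagger]\right)\le30+\frac2t .$$

Now $D_a+D_a^\dagger$ is the contribution of $q(0)$ to the component $a$ of $X(m(t))$, and $q(\tau)$ enters symmetrically. The triangle and Schwarz inequalities yield

$$\mathbb E[rr'\mu]\le2\int_0^\tau\sqrt{30+2/t}\;dt\le17\sqrt\tau .$$

The last expectation in (25) is therefore at least $e^{-15\tau/2}-17\sqrt\tau/\mu_0$. We fix an absolute $\tau\le\min\{1,\mu_0/5\}$ small enough that this exceeds $\frac12$.

By (19) and (13), $G_3\le G_2\le10$. The left side of (19) is thus at most $\tau e^{10\tau}(-U_3)$, and

$$-U_3\ge\frac{c_0^2}{6\tau}\,e^{-\Lambda(\tau)-10\tau}. \tag{26}$$

Taking $c$ to be the smaller of this number and 1 completes the proof of (2). The results are collected in Table I.

## 6. Energetics of C$_{60}^{n-}$ anions with eight modes

For a given set of modes, a useful bound on $U_3$ follows from (12). We need an upper bound on $G_3$ and a lower bound on $G_2$, each for a single mode.

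Write $H=\omega\hat N+\lambda(T+T^\dagger)$, where $\hat N$ counts the vibrons and $T=\sum_aQ_ab_a$. Then

$$[T,T^\dagger]=C+\sum_{ab}[Q_a,Q_b]\,b_b^\dagger b_a=C+\tfrac34\,\mathbf L_e\cdot\mathbf L_v , \tag{27}$$

where $\mathbf L_e$ and $\mathbf L_v$ are the electron and vibron angular momenta. Indeed, $[V_a,V_b]$ is antisymmetric, so the sum is linear in $\mathbf L_e$. It is a scalar, and $\mathbf L_v$ is the only vector of the form $b^\dagger b$. To fix the coefficient, note that a vibron with $L_v^z=2$ is created with the electronic matrix $\sqrt{3/2}\,|{-1}\rangle\langle1|$. Its occupation number therefore appears in the sum multiplied by $\frac32L_e^z$.

**Three electrons.** The terms $^2P$ and $^2D$ are the antisymmetric and the traceless symmetric matrices $\Psi$. By (6), the coupling interchanges them. The doublet space thus splits into two ladders, in which the terms alternate with the vibron number $N$. One starts from $^2P$ and the other from $^2D$.

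On $N$-vibron states, $TT^\dagger-C=\sum_{ab}Q_aQ_bb_b^\dagger b_a$ is a sum of $N$ copies of an operator $M$ acting on the electrons and one vibron. By (27), $M=T^\dagger T+\frac34\mathbf L_e\cdot\mathbf L_v$ on the one-vibron space.

On that space $T^\dagger T$ vanishes except on the range of $T^\dagger$. It equals $\frac{15}2$ on the $L=1$ part of $^2D\otimes H_g$, and $\frac92$ on the $L=2$ part of $^2P\otimes H_g$. The eigenvalues of $M$ are therefore

$$
\begin{aligned}
{}^2P\otimes H_g,\ L=1,2,3:&\qquad -\tfrac94,\ \tfrac{15}4,\ \tfrac32,\\
{}^2D\otimes H_g,\ L=0,\dots,4:&\qquad -\tfrac92,\ \tfrac{15}4,\ -\tfrac94,\ 0,\ 3 .
\end{aligned}
$$

Hence $TT^\dagger\le C+\frac{15}4\hat N$. The squared norm of $T^\dagger$ from level $N-1$ to level $N$ is at most

$$\kappa_N=C^{(N-1)}+\tfrac{15}4(N-1), \tag{28}$$

where $C^{(N-1)}=\frac{15}2$ or $\frac92$ according to the term at level $N-1$. If a state in one ladder has norm $x_N$ at level $N$, then

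$$\langle H\rangle\ge\sum_{N\ge0}N\omega\,x_N^2-2|\lambda|\sum_{N\ge1}\sqrt{\kappa_N}\,x_{N-1}x_N . \tag{29}$$

This holds for every angular momentum and involves no cutoff on $N$.

**Two electrons.** We use the orthogonal trial states $\chi_N=(T^\dagger)^N|{}^1S,0\rangle$, $N=0,\dots,4$. With a suitable choice of signs, the energy in their span equals the right side of (29), now with $\kappa_N=\|\chi_N\|^2/\|\chi_{N-1}\|^2$.

These states have total $L=0$. The commutator (27) is then 10 on their $^1S$ part and 1 on their $^1D$ part. Let $p_N$ be the $^1S$ weight of $\chi_N$. Since $\|T\chi_N\|^2\ge\kappa_N\|\chi_N\|^2$, we have

$$\kappa_{N+1}\ge\kappa_N+1+9p_N .$$

Here $\kappa_1=10$ and $p_1=0$. For $N=1$ equality holds, because $T\chi_1$ is proportional to $\chi_0$, so $\kappa_2=11$. The $^1S$ part of $\chi_2$ is $2\sum_a(b_a^\dagger)^2|{}^1S,0\rangle$, whose squared norm is 40 out of 110. Thus

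$$\kappa_1=10,\qquad\kappa_2=11,\qquad\kappa_3\ge\tfrac{168}{11},\qquad\kappa_4\ge\tfrac{179}{11}. \tag{30}$$

Replacing the $\kappa_N$ by these lower values can only raise the lowest eigenvalue.

**Evaluation.** Put $w=\omega/\mathcal E$, and add $\gamma\mathcal E\sum_Nx_N^2$ to the quadratic form (29). Completing squares in succession produces, in units of $\mathcal E$, the coefficients

$$d_0=\gamma,\qquad d_N=\gamma+Nw-\frac{\kappa_Nw}{d_{N-1}} . \tag{31}$$

For $n=3$, positivity of all $d_N$ in both ladders proves $G_3\le\gamma\mathcal E$. For $n=2$, one negative $d_N$ proves $G_2>\gamma\mathcal E$.

Table IV of Ref. [2] lists the frequencies $270$, $430.5$, $708.5$, $772.5$, $1099$, $1248$, $1426$ and $1575$ cm$^{-1}$. The corresponding $g_k$ are $0.33$, $0.37$, $0.20$, $0.19$, $0.16$, $0.25$, $0.37$ and $0.37$. They give $\mathcal E=330.8\ {\rm cm}^{-1}=41.0$ meV, and

$$\omega_-=967.4\ {\rm cm}^{-1}>2.92\,\mathcal E,\qquad \omega_+=1241.3\ {\rm cm}^{-1}<3.76\,\mathcal E .$$

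Table II shows the first steps of (31), with $(w,\gamma)=(2.92,\,5.95)$ for $n=2$ and $(3.76,\,5.3)$ for $n=3$. In the second case $\kappa_N\le\frac{15}4(N+1)$. If $d_{N-1}\ge9$ and $N\ge3$, then $d_N\ge5.3+3.76\,(7N-5)/12>9$. All later coefficients are therefore positive. By (12), the full eight-mode problem obeys

$$G_2\ge5.95\,\mathcal E,\qquad G_3\le5.3\,\mathcal E . \tag{32}$$

With $G_1\le\frac52\mathcal E$, this gives

$$U_1\le-38\ {\rm meV},\qquad U_2\ge168\ {\rm meV},\qquad U_3\le-53\ {\rm meV}. \tag{33}$$

Equation (32) also shows that $G_3<218$ meV. The second order value of 306 meV [2] exceeds the exact gain by at least 40%. This matters for the competition with Hund exchange, because $G_3$ is the vibronic energy that favors the doublet over the quartet.

## 7. Summary

The vibronic pair energies of C$_{60}^{n-}$ alternate in sign for any number of $H_g$ modes, at all frequencies and all coupling strengths. Their magnitudes are bounded above and below by absolute multiples of the static JT energy. For the eight modes of Ref. [2], the pair binding at half filling is at least 53 meV.

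Two questions about the constants remain open. We have no useful universal value of $c$. We also expect, but have not proved, that the second order values $10\mathcal E$ and $5\mathcal E$ are the optimal upper bounds on $U_2$ and $-U_3$.

The bounds concern the vibronic part of the effective Hubbard $U$. An added electronic interaction of norm $\eta$ changes each $U_n$ by at most $4\eta$, so the alternation is stable when $\eta/\mathcal E$ is below an absolute threshold. The Coulomb terms of the real molecule are not small in this sense, and they must be included separately, as must hopping in the solid.

**Table I.** Pair energies due to the $H_g$ modes, in units of $\mathcal E$.

| | second order [2] | static limit [1] | all modes and couplings |
|---|---|---|---|
| $-U_1=-U_5$ | 5 | 2 | $[2/9,\ 5]$ |
| $U_2=U_4$ | 10 | 4 | $[19/9,\ 95/8]$ |
| $-U_3$ | 5 | 2 | $[c,\ 35/4]$ |

**Table II.** The coefficients (31), rounded to two decimals.

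| | $w$ | $d_0=\gamma$ | $d_1$ | $d_2$ | $d_3$ | $d_4$ | $d_5$ |
|---|---|---|---|---|---|---|---|
| $n=2$, Eq. (30) | 2.92 | 5.95 | 3.96 | 3.68 | 2.60 | −0.62 | |
| $n=3$, ladder from $^2P$ | 3.76 | 5.30 | 3.74 | 4.52 | 4.11 | 5.94 | 9.87 |
| $n=3$, ladder from $^2D$ | 3.76 | 5.30 | 5.87 | 5.61 | 8.54 | 12.08 | |
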